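# The Mixed Valence Anderson Chain at Weak Hybridization: A Proof That the Charge Gap Far Exceeds the Spin Gap

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the half-filled asymmetric Anderson chain with the f-level at the center of the conduction band. For every $U>0$, including $U=\infty$, we prove that the chain is an insulator once the hybridization $V$ is small enough compared with the hopping $t$. Uniformly in the length, the charge and quasiparticle gaps are at least $(2/3\pi-o(1))V$, while the spin gap is $o(V^3/t^2)$. Their ratio therefore diverges as $V\to0$. In this limit the f-spin correlations reach the full Néel value out to distances beyond $t/V$, and $1-n_f\simeq V/4t$. Slave boson mean field theory thus gives the wrong power of $V$ for both the quasiparticle gap and the valence. The proof uses no reflection positivity.

## 1 Introduction

In a Kondo insulator, the gap arises from the coupling of a conduction band to strongly correlated f-orbitals. Unlike in a band insulator, moving a charge and flipping a spin need not cost the same energy. The simplest model is the periodic Anderson chain with two electrons per site.

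Guerrero and Yu [1] studied this chain numerically on up to 24 sites, mainly at $V=t$. They treated the symmetric case $\epsilon_f=-U/2$ and the mixed valence case $\epsilon_f=0$. In both they found charge and quasiparticle gaps larger than the spin gap for all $U>0$. At $\epsilon_f=0$ they also found weak RKKY correlations and qualitative agreement with slave boson theory [2].

The symmetric case is comparatively well understood. Tian [3] proved, using spin reflection positivity, that its quasiparticle gap is at least its spin gap. This argument needs particle-hole symmetry and does not show that either gap survives the thermodynamic limit. Numerical and field theoretic work [4–6] indicates that the ratio of the gaps diverges in the Kondo limit, because the electrons see a nearly static antiferromagnet.

At $\epsilon_f=0$ there is no particle-hole symmetry, and the Schrieffer–Wolff coupling is infinite. What is known comes mostly from numerical work [1,7,8]. Perturbative stability theorems [9] require weak interaction or weak hopping. Grover's recent proof of a Mott gap in the Hubbard model [10] allows gapless spins, but requires an on-site charging energy larger than the hopping. None of these methods covers fixed $U$ and small $V$.

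Here we prove that in this regime the charge gaps are of order $V$ and the spin gap is $o(V^3)$. To our knowledge this is the first proof that the mixed valence chain is insulating outside the perturbative limits, and the first proof that its two gaps have different orders of magnitude.

Section 2 describes a technique for localizing an added charge. Section 3 defines the model and determines the structure of its low energy states. Section 4 gives the results on gaps, RKKY correlations, the f-occupancy and $U=\infty$. Section 5 contains our conclusions. Two energy inequalities are proved in the appendices.

## 2 Localization Technique

An energy estimate with a small error per site cannot by itself detect one added electron. We first show that an added charge can be confined to a finite window at little cost. The tools are the polarization variable of Refs. [11] and the IMS localization formula [12].

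Consider a ring of $L$ sites with occupations $0\le n_x\le4$. Let $K$ consist of nearest neighbor hopping of unit amplitude and on-site terms that conserve each $n_x$. Given a configuration, let $z$ be the integer-valued step function on the real line that jumps by $n_x-2$ at each integer $x$. It is defined up to an additive integer. Its mean $\bar z(y,r)$ over $[y,y+r]$ satisfies

$$
\bar z(y,r)\equiv\sum_{y<x<y+r}(n_x-2)\,\frac{y+r-x}{r}\pmod 1 .\tag{1}
$$

Thus $d(y,r)=\mathrm{dist}(\bar z(y,r)-\tfrac14,\mathbb Z)$ depends only on the occupations in the window.

**Lemma 1.** *Let $E_Q$ be the lowest energy with $2L+Q$ electrons, where $Q\neq0$. Let $10\le r_0<L$ and $1/r_0\le\lambda\le1$. Then there are $r\in(r_0,2r_0]$, a position $y$ and a state in this sector with*

$$
\langle K\rangle-E_Q+\lambda\langle d(y,r)\rangle\le C\lambda(\lambda r_0)^{-1/3}\ln r_0 .
$$

*Proof.* Let $e(r)$ be the infimum of the left side over states and over $y$. We compare $e(r/2)$ with $e(r)$.

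Fix $y$ and a state $\phi$. The function $Z(y')=\bar z(y',r/2)-\bar z(y,r)$ takes opposite values at $y'=y$ and $y'=y+r/2$, and its slope is at most 3 in modulus. On a grid $\{y_j\}$ of spacing at most $1/r$, with at most $r^2$ points, every configuration therefore has $\min_j|Z(y_j)|\le3/r$.

Define diagonal operators $F_j>0$ by $F_j^2\propto e^{-|Z(y_j)|/\theta}$ and $\sum_jF_j^2=1$. Since the entropy of these weights is at most $2\ln r$,

$$
\sum_jF_j^2|Z(y_j)|\le 3/r+2\theta\ln r .
$$

A hop changes $Z$ only if its bond meets the window, and then by at most $3/r$. Hence

$$
\Big\|\sum_jF_jKF_j-K\Big\|=\frac12\Big\|\sum_j[F_j,[F_j,K]]\Big\|\le\frac{C}{r\theta^2}.
$$

Now use the trial states $F_j\phi$, the inequality $d(y_j,r/2)\le d(y,r)+|Z(y_j)|$, and $\theta=(\lambda r)^{-1/3}$. This gives

$$
e(r/2)\le e(r)+C\lambda(\lambda r)^{-1/3}\ln r .
$$

To start the iteration, note that $\bar z(y,L)=\bar z(0,L)+Qy/L$. Since $|Q|\ge1$, the function $d(\cdot,L)$ has a zero in $[0,L]$ for every configuration. The same construction with $Z=d(\cdot,L)$, applied to the lowest state of the sector, gives $e(L)\le C\lambda(\lambda L)^{-1/3}\ln L$. Summing over successive halvings proves the lemma. ∎

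## 3 The Periodic Anderson Hamiltonian

We set $t=1$ and $\epsilon_f=0$. On a ring of even length,

$$
H=-\sum_{x\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+\mathrm{h.c.})+U\sum_xn^f_{x\uparrow}n^f_{x\downarrow}+\sum_xv_x,\qquad v_x=V\sum_\sigma(c^\dagger_{x\sigma}f_{x\sigma}+\mathrm{h.c.}).
$$

Let $E(N)$ be the lowest energy with $N$ electrons on $L$ sites. We define

$$
\begin{aligned}
\Delta_{qp}&=E(2L+1)+E(2L-1)-2E(2L),\\
\Delta_c&=\tfrac12[E(2L+2)+E(2L-2)-2E(2L)],\\
\Delta_s&=E(2L;S\ge1)-E(2L).
\end{aligned}
$$

Here $\Delta_c$ extends the two-particle definition used for the symmetric case. For the asymmetric case Ref. [1] used the first excited singlet instead. We return to that level in Section 4.2.

Fix $U_0>0$ and $0<\eta<1/3\pi$, and choose a chemical potential with

$$
\Big(\frac2\pi+\eta\Big)V\le\mu\le\Big(\frac8{3\pi}-\eta\Big)V .\tag{2}
$$

Until Section 4.4 we take $U_0\le U<\infty$. Constants $c,C>0$ depend only on $U_0$ and $\eta$, and $V$ is small. Put $\Lambda=\ln(1/V)$ and $\ell_0=V^{-1.04}$. We work on rings of even length $\ell\ge\ell_0$, with

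$$
K=H-\mu(N-\ell)
$$

acting on the whole Fock space. States may be mixed, and they commute with fermion parity. We write $T$ for the hopping matrix, $\varepsilon_k=-2\cos k$ for its eigenvalues, and $E_k=(\varepsilon_k^2+V^2)^{1/2}$.

### 3.1 The Néel reference state

Call spin up *preferred* on even sites and spin down preferred on odd sites. Let $K_0$ be the quadratic operator obtained from $K$ by replacing $n^f_{x\uparrow}n^f_{x\downarrow}$ with the number of f-electrons of the other spin at $x$. Then $K\le K_0$. The two have equal expectations if no f-orbital is singly occupied by the wrong spin.

The one-particle problem splits into $\ell$ blocks

$$
\begin{pmatrix}0&\varepsilon_k&V&0\\ \varepsilon_k&0&0&V\\ V&0&0&0\\0&V&0&U\end{pmatrix},
\qquad \Big(e-\frac{V^2}{e}\Big)\Big(e+\frac{V^2}{U-e}\Big)=\varepsilon_k^2 .\tag{3}
$$

There is no eigenvalue $e$ in $(0,V)$. By continuity from $\varepsilon_k=0$, two eigenvalues lie on each side of this interval. So $K_0$ has a unique ground state $\Psi_{\rm N}$, with $2\ell$ electrons and a gap of at least $cV$. This state is real. It is invariant under reflection about any site, and under a unit translation combined with a spin flip.

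Its energy satisfies

$$
E_{\rm N}(\ell)\le-\mu\ell-\sum_kE_k-\sum_{\varepsilon_k<0}\frac{V^2}{U+|\varepsilon_k|}+CV^3\ell .\tag{4}
$$

To see this, note that the upper left $3\times3$ block has eigenvalues $0,\pm E_k$. Occupy its zero mode, and the best combination of its $-E_k$ mode with the fourth orbital. The squared coupling between the last two is $V^2\varepsilon_k^2/2E_k^2$, and $\sum_kV^2/E_k^2\le CV\ell$.

Let $\gamma_\alpha$ be the normal modes, with energies $e_\alpha$ and conduction amplitudes $\varphi_\alpha(x\sigma)$. Then

$$
\sum_\alpha\frac{|\varphi_\alpha(x\sigma)|^2}{|e_\alpha-\mu|}\le\frac C\ell\sum_k\frac1{|\varepsilon_k|+V}\le C\Lambda .\tag{5}
$$

Indeed $|e-\mu|\ge c(|e|+V)$, and an eigenvector of (3) with $|e|<|\varepsilon_k|/2$ has conduction amplitude at most $2V/|\varepsilon_k|$.

### 3.2 Low states

We call a state *low* if $\langle K\rangle\le E_{\rm N}(\ell)+V^{2.05}\ell$. Every ground state of $K$ is low.

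Let $N_0$ and $N_2$ count the empty and doubly occupied f-orbitals. Let $E_F$ be the energy of the free Fermi sea at chemical potential $\mu$, and let $\mathcal T\ge0$ be the conduction energy above it. Then

$$
K=E_F+\mathcal T+\mu N_0+(U-\mu)N_2+\sum_xv_x .
$$

Every low state obeys

$$
\langle\mathcal T\rangle+V\langle N_0\rangle+\langle N_2\rangle+\sum_x|\langle v_x\rangle|\le C\Lambda V^2\ell .\tag{6}
$$

To prove this, write $\sum_x\pm v_x$ in momentum space. The term for the mode $k\sigma$ is at most $2V\sqrt p$, where $p$ is the probability that its occupation differs from that in the Fermi sea. When $|\varepsilon_k-\mu|>V$, bound it by $\frac12|\varepsilon_k-\mu|p+2V^2/|\varepsilon_k-\mu|$. There are at most $CV\ell$ other modes. Thus $\sum_x|\langle v_x\rangle|\le\frac12\langle\mathcal T\rangle+C\Lambda V^2\ell$, and (6) follows from $E_{\rm N}\le E_F$.

*Sampling the spins.* To find the local spin direction we measure a few spins and condition on the result, in the spirit of Ref. [13]. Set

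$$
R=V^{-1/2},\qquad M=\lceil V^{-1/4}\rceil,\qquad\delta=V^{1/16}.
$$

Divide the ring into blocks of length between $R$ and $2R$. A *cell* is the set of even sites, or of odd sites, of a block. In each cell choose three disjoint random sets of $M$ sites. On the $i$-th set measure the $i$-th component of $2\vec S^f_x$.

The chosen sites and the outcomes form the *record*. We write $\langle\cdot\rangle_*$ for the state conditioned on it and $\mathbb E$ for the average over records. Averaged over records, the measurement preserves all occupation numbers and all conduction observables. It reduces each $\langle v_x\rangle$ by a fraction at most $CV^{1/4}$. By (6) it costs at most $C\Lambda V^{9/4}\ell$.

Let $\vec s$ be the average of $2\vec S^f_x$ over a cell. Hoeffding's inequality [14] states that the mean of $M$ draws without replacement from a list in $[-1,1]$ misses the mean of the list by more than $u$ with probability at most $2e^{-Mu^2/2}$.

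It applies to each component $i$ separately. Indeed, the $i$-th components on the sites not used for the other two axes commute with the whole measurement, and the remaining sites form a fraction $O(V^{1/4})\ll\delta$ of the cell. So $s^i$ is within $\delta/8$ of its sample mean, except with probability $O(e^{-cV^{-1/8}})$. We call such quantities negligible. Markov's inequality then gives two facts:

* Outside a negligible set of records, $\langle s^i\rangle_*$ is within $\delta/4$ of the sample mean.
* With $\chi=\sum_i\mathbf 1(|s^i-\langle s^i\rangle_*|>\delta/2)$, the quantity $\mathbb E\langle\chi\rangle_*$ is negligible.

For each record define

$$
\vec m_x=\langle2\vec S^f_x\rangle_*,\qquad \vec a_x=(-1)^x\vec m_x,\qquad D=V\!\!\sum_{|x-y|\le1/V}\!\!(1-\vec a_x\cdot\vec a_y).\tag{7}
$$

The nonnegative quantity $D$ measures the departure from Néel order on the scale $1/V$.

**Proposition 2.** *Every low state has $\mathbb ED\le CV^{0.05}\ell$.*

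The proof occupies Appendices A and B.

### 3.3 Aligning the f-spins

Group the blocks into segments of length between $1/8V$ and $1/2V$. Let $\vec\nu^{(j)}$ be a unit vector along the staggered moment of segment $j$, as estimated from the sample means. Interpolate at constant speed from $\vec\nu^{(j)}$ to $\vec\nu^{(j+1)}$ along a shortest arc across segment $j$. This defines unit vectors $\vec\nu_x$ that depend only on nearby parts of the record.

The preferred direction at $x$ is now $(-1)^x\vec\nu_x$. Let $q_x$ be the conditional probability that the f-orbital is not singly occupied with this spin. Then $q_x\le1-\vec a_x\cdot\vec\nu_x$.

Let $\bar a$ be the mean of $\vec a_x$ over segment $j$. Outside a negligible set of records, $1-\bar a\cdot\vec\nu^{(j)}\le1-|\bar a|^2+2\delta$. We combine this with the identity

$$
2(1-\vec a\cdot\vec b)=|\vec a-\vec b|^2+(1-|\vec a|^2)+(1-|\vec b|^2)\tag{8}
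$$

and the triangle inequality between adjacent segments. The result is

$$
\mathbb E\sum_x\big(V^2q_x+|\vec\nu_x-\vec\nu_{x+1}|^2\big)\le CV^2(\mathbb ED+\delta\ell)\le CV^{2.05}\ell .\tag{9}
$$

To *repair* a site is to apply the channel with Kraus operators $1-|-\rangle\langle-|$ and $|+\rangle\langle-|$. Here $|\pm\rangle$ are the singly occupied f-states along and against the preferred direction. Repair preserves occupation numbers. The only term of $K$ it affects is $v_x$, whose conditional expectation changes by an amount we call $r_x$.

Choose $u_x\in SU(2)$ rotating the $z$-axis to $\vec\nu_x$. Parallel transport, with the holonomy spread evenly around the ring, gives

$$
G:=\sum_x\|u_x-u_{x+1}\|^2\le C\sum_x|\vec\nu_x-\vec\nu_{x+1}|^2+C/\ell .
$$

Rotating each site by $u_x^{-1}$ changes only the hopping, by a quadratic operator $A$. By the symmetries of $\Psi_{\rm N}$, its nearest neighbor conduction density matrix is a real multiple of the identity in spin. Since $\mathrm{tr}(u_x^\dagger u_{x+1}-1)=O(\|u_x-u_{x+1}\|^2)$,

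$$
|\langle\Psi_{\rm N}|A|\Psi_{\rm N}\rangle|\le CG .\tag{10}
$$

**Lemma 3.** *Sample a low state, repair every site, and rotate by $u_x^{-1}$. Let $\mathcal E$ be the expectation of $K_0-E_{\rm N}$ in the resulting state. Then*

$$
\mathbb E\Big(\mathcal E+\sum_x|r_x|\Big)\le C\Lambda V^{2.05}\ell .
$$

*Proof.* Fix a record. Implement repair by an isometry that raises an auxiliary flag at each site where it reverses the spin. Expectations in this proof refer to the final state, including the flags.

For odd operators $Z_{x\sigma}$ we have $\sum c^\dagger_{x\sigma}Z_{x\sigma}=\sum_\alpha\gamma^\dagger_\alpha Z_\alpha$, where $Z_\alpha=\sum\overline{\varphi_\alpha(x\sigma)}Z_{x\sigma}$. Suppose that $\langle\{Z_\alpha,Z^\dagger_\alpha\}\rangle\le\sum|\varphi_\alpha(x\sigma)|^2\zeta_x$. Reverse the operator order for the filled modes, and apply Cauchy–Schwarz and (5):

$$
\Big|\sum_{x\sigma}\langle c^\dagger_{x\sigma}Z_{x\sigma}\rangle-\sum_{e_\alpha<\mu}\langle\{\gamma^\dagger_\alpha,Z_\alpha\}\rangle\Big|\le\Big(C\Lambda\mathcal E\sum_x\zeta_x\Big)^{1/2}.\tag{11}
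$$

First apply this to $A$. Then $\sum\zeta_x\le CG$, and the anticommutator term is the one bounded in (10).

Next apply it to $\sum|r_x|$. The parts of $f$ removed by repair are $|0\rangle\langle-|$ and $|-\rangle\langle{\uparrow\downarrow}|$. Take $Z_{x\sigma}$ to be $\pm V$ times their images under the isometry. These anticommute on different sites, so we may take $\zeta_x=V^2q_x$. Each $\{f^\dagger_{x\sigma},Z_{x\sigma}\}$ has $|-\rangle$ as its ket or its bra. Its expectation therefore vanishes after repair, and the anticommutator term is zero.

With $Y=G+V^2\sum q_x$ we obtain

$$
|\langle A\rangle|+\sum_x|r_x|\le CG+C(\Lambda\mathcal EY)^{1/2}\le\tfrac12\mathcal E+C\Lambda Y .
$$

It follows that $\langle K\rangle_*\ge E_{\rm N}+\frac12\mathcal E-C\Lambda Y$. Average over records and use (9). ∎

## 4 Results

**Theorem.** *For every $U_0>0$ and $0<\eta<1/3\pi$ there is $V_0>0$ such that the following hold for $0<V\le V_0$, all $U\in[U_0,\infty]$ and all even $L\ge V^{-1.04}$.*

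*(a) For $\mu$ in the interval (2), every ground state of $H-\mu N$ has exactly $2L$ electrons. Moreover,*

$$
\min(\Delta_{qp},\Delta_c)\ge\Big(\frac2{3\pi}-2\eta\Big)V,\qquad\Delta_{qp}\le2V+\frac{4\pi}L .
$$

*(b) $\Delta_s\le V^{3.01}$.*

*As $V\to0$, uniformly in these $U$ and $L$ and in the half-filled ground state:*

*(c) $\displaystyle\max_{1\le r\le V^{-1.02}}\frac1L\sum_x\Big|\langle\vec S^f_x\cdot\vec S^f_{x+r}\rangle-\frac{(-1)^r}4\Big|\to0$.*

*(d) The mean f-occupancy satisfies $1-n_f=(1+o(1))V/4$.*

### 4.1 Gaps

The error in Lemma 3 is smaller than the gap of $K_0$ when $\ell$ is of order $\ell_0$. We therefore transfer a piece of the long ring to a short one. The smooth exchange used below is a form of localization in Fock space [15]. We label the sites of a ring by $-\ell/2<x\le\ell/2$, and write $E_g$ for the ground state energy of $K$ on $L$ sites.

**Lemma 4.** *Let $\phi$ be a state on $L$ sites with $\langle K\rangle\le E_g+V^{1.02}$. Then some ring of length $\ell\in[\ell_0,5\ell_0]$ carries a low state that agrees with $\phi$ on $|x|\le\ell/8$.*

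*Proof.* For $\ell=L$, the state $\phi$ itself is low. Suppose we have a low state on $\ell>5\ell_0$ sites that agrees with $\phi$ on $|x|\le\ell/8$. We construct one on $\ell'$ sites, where $\ell'$ is the largest even integer not exceeding $\ell/4$.

*Choice of two windows.* For an interval $J$ of $w=\lceil V^{-1.02}\rceil$ sites, let $J^+$ be the union of the segments that meet $J$ and their neighbors. Define its cost in the given low state by

$$
V^{1/4}\sum_{x\in J^+}|\langle v_x\rangle|+\mathbb E\sum_{x\in J}\big(|r_x|+|\vec\nu_x-\vec\nu_{x+1}|^2\big).
$$

Each of the regions $\ell'/6<\pm x<\ell'/3$ contains at least $c\ell/w$ disjoint sets $J^+$. By (6), (9) and Lemma 3, each region contains one whose cost is at most $C\Lambda V^{2.05}w\le V^{1.02}$.

The cost depends only on the state in $J^+$, so it has the same value in $\phi$. Sample $\phi$ in these two sets, and repair it in the two windows $J$. On average this raises its energy by at most $CV^{1.02}$.

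*An auxiliary ring.* For each record, prepare $\Psi_{\rm N}$ on a second ring of $\ell'$ sites and rotate its sites by $u_x$. Choose $u_x$ to follow $\vec\nu_x$ in the two windows, and interpolate uniformly in $SU(2)$ along the two remaining arcs. By (10), the correspondingly rotated interaction of $K_0$, together with the other terms of $K$, has mean energy at most $E_{\rm N}(\ell')+CV^{1.02}$.

*Exchange.* Mix each fermion mode $a_x$ of the long ring with the corresponding mode $a'_x$ of the auxiliary ring:

$$
(a_x,a'_x)\mapsto(a_x\cos\theta_x+a'_x\sin\theta_x,\ -a_x\sin\theta_x+a'_x\cos\theta_x).
$$

The angle rises linearly from $0$ to $\pi/2$ across the left window, stays at $\pi/2$, and falls to $0$ across the right window. It vanishes elsewhere.

The sum of the quadratic on-site terms of the two rings is invariant. So is the sum of the interactions outside the windows. Inside the windows we bound the final interaction by $U$ times the number of f-electrons of the wrong spin. This bound is quadratic, hence invariant. Before the exchange it equals the interaction of the repaired state plus the term already counted for the auxiliary ring.

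Each hopping term is multiplied by $\cos(\theta_{x+1}-\theta_x)$. The new hopping terms between the rings have zero expectation by parity. The hopping energy thus changes by at most $C/w$.

Altogether, after averaging over records,

$$
\langle K\rangle_{\rm long}+\langle K\rangle_{\rm aux}\le E_g+E_{\rm N}(\ell')+CV^{1.02}.
$$

The first term is at least $E_g$. Since $V^{2.05}\ell'\ge V^{1.01}$, the auxiliary state is low. It agrees with $\phi$ on $|x|\le\ell'/8$, where the two rings were fully exchanged and nothing was measured.

Each step starts again from $\phi$, so errors do not accumulate. Iterating proves the lemma. ∎

*The density plateau.* Suppose that $K$ has a ground state with $N\ne2L$. Apply Lemma 1 with $\lambda=V^{1.02}$ and $r_0=\ell_0/20$. We obtain a state with

$$
\langle K\rangle\le E_g+V^{1.02},\qquad\langle d(y,r)\rangle=o(1),\qquad \ell_0/20<r\le\ell_0/10 .
$$

After a translation, $|y+r/2|\le1$. Lemma 4 gives a low state on at most $5\ell_0$ sites with the same value of $\langle d(y,r)\rangle$.

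The operations of Lemma 3 preserve the distribution of the occupations $n_x$. They produce a state with $\mathbb E\mathcal E\le C\Lambda V^{1.01}=o(V)$. Since $K_0$ has a gap of at least $cV$, this state is within $o(1)$ of $\Psi_{\rm N}$ in trace norm. Hence $\langle d(y,r)\rangle=o(1)$ in $\Psi_{\rm N}$.

This is impossible. By (1), reflection about the origin sends $\bar z(-r/2,r)$ to its negative modulo 1. Since $\frac14$ and $-\frac14$ are a distance $\frac12$ apart, $\langle d(-r/2,r)\rangle\ge\frac14$ in $\Psi_{\rm N}$. The difference $\bar z(y,r)-\bar z(-r/2,r)$ is a sum of $O(r)$ terms $n_x-2$ with coefficients $O(1/r)$. In the Slater determinant $\Psi_{\rm N}$ it has mean zero and variance $O(1/r)$. So $\langle d(y,r)\rangle\ge\frac14-o(1)$, a contradiction.

Thus $E(2L+Q)-E(2L)\ge\mu Q$ for every $Q$ and every $\mu$ in (2). The two endpoints of (2) give the lower bounds in (a).

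*Upper bound.* We have $[c_{k\sigma},H]=\varepsilon_kc_{k\sigma}+Vf_{k\sigma}$. The spectral function of $c_{k\sigma}$ therefore has mean $\varepsilon_k$ and variance $V^2$. It vanishes between $E(2L)-E(2L-1)$ and $E(2L+1)-E(2L)$. So no $\varepsilon_k$ can lie in this interval at a distance greater than $V$ from both ends. The interval contains $\mu$, and the spacing of the $\varepsilon_k$ is at most $4\pi/L$. This completes the proof of (a). ∎

### 4.2 RKKY Interactions

*f-spin correlations.* By (a), a half-filled ground state is a ground state of $K$, so it is low. For $x\ne y$,

$$
\langle4\vec S^f_x\cdot\vec S^f_y\rangle_*=(-1)^{x-y}+O\big(\sqrt{q_x}+\sqrt{q_y}+|\vec\nu_x-\vec\nu_y|\big).
$$

Sampling changes the averaged correlation by $O(V^{1/4})$. By (9), the mean of $q_x$ over sites and records is $O(V^{0.05})$. The mean of $|\vec\nu_x-\vec\nu_{x+r}|^2$ is $O(r^2V^{2.05})$. This proves (c).

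*Spin gap.* If some ground state has $S\ge1$, then $\Delta_s=0$. Otherwise take a singlet ground state $\psi$, put $r=\lfloor V^{-1.02}\rfloor$, and let

$$
O_y=\sum_{y\le x<y+r}(-1)^xS^{f,z}_x .
$$

Each $O_y\psi$ is a triplet, and (c) gives $\sum_y\langle O_y^2\rangle\ge cr^2L$. By (6),

$$
\frac12\sum_y\langle[O_y,[H,O_y]]\rangle=-\frac r8\sum_x\langle v_x\rangle\le Cr\Lambda V^2L .
$$

Hence $\Delta_s\le C\Lambda V^2/r\le V^{3.01}$, which is (b). ∎

*The first excited singlet.* For a singlet ground state, let $O=\vec S^f_x\cdot\vec S^f_{x+1}$. By (c) and (6), we can choose $x$ so that $\langle O\rangle\to-\frac14$ and both orbitals are singly occupied with probability $1-o(1)$. The variance of $O$ then tends to $\frac14$.

The operator $[O,[H,O]]$ has norm $O(V)$ and changes one of these two occupations. Its expectation is therefore $o(V)$. The trial state $(O-\langle O\rangle)\psi$ gives a second singlet within $o(V)$ of the ground state. At weak hybridization the lowest singlet level thus lies far below the charge gap.

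### 4.3 Occupancy of the f-level

Apply Lemma 3 to a ground state. The operations preserve $\mathbb E\langle N_0\rangle$. After them, $\langle N_0\rangle=\sum_x\langle f_xf_x^\dagger\rangle$, where $f_x$ has the preferred spin. The mean number of excited modes $\gamma_\alpha$ is at most $C\,\mathbb E\mathcal E/V=o(VL)$.

Split $f_x^\dagger$ into its empty-mode and filled-mode parts. The triangle inequality shows that $\langle N_0\rangle^{1/2}$ differs by $o(\sqrt{VL})$ from the square root of the total weight of the preferred f-orbitals in the empty modes.

In an eigenvector of (3), the third component is $V/e$ times the first. For $|\varepsilon_k|\le V^{1/2}$, the lower empty mode has $e=E_k(1+o(1))$, and its first component has weight $\frac12+o(1)$. All other empty modes have $e\ge U$ or $e\ge c|\varepsilon_k|\ge cV^{1/2}$. Together they contribute $O(V^{3/2}L)$. Therefore

$$
\langle N_0\rangle=\sum_k\frac{V^2}{2E_k^2}+o(VL)=\frac{VL}{4}+o(VL).
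$$

Since $\langle N_2\rangle=o(VL)$ by (6), this proves (d). ∎

### 4.4 $U=\infty$

All constants above are uniform for $U\ge U_0$. At fixed $L$ and $V$, the lowest energy in each sector converges to its $U=\infty$ value. So the energy inequalities in (a) and (b) pass to the limit. The statement about every ground state in (a) follows by first using $\eta/2$. A ground state at $U=\infty$ is a low state for all sufficiently large finite $U$, so (c) and (d) also hold. This completes the proof of the theorem. ∎

At $\epsilon_f=0$, the slave boson calculation reported in Ref. [1] gives a single gap varying roughly as $V^4$, and $1-n_f$ varying roughly as $V^2$. The true quasiparticle gap and $1-n_f$ are both linear in $V$. These laws concern chains longer than $t/V$, so small clusters need not show them. Our bound does not decide whether the spin gap follows the $V^4$ law.

## 5 Conclusions

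For every $U>0$ and sufficiently weak hybridization, the Anderson chain with $\epsilon_f=0$ is an insulator in the thermodynamic limit. Its charge and quasiparticle gaps exceed its spin gap by a factor of at least $(t/V)^2$. Placing the f-level at the bare Fermi energy does not by itself suppress magnetic correlations. The chemical potential moves above that level by an amount of order $V$, and nearly full moments form.

The threshold $V_0$ supplied by the proof is very small, so the theorem says nothing about $V=t$. We have not proved that the spin gap is positive or that the ground state is a unique singlet. We also do not know whether the plateau edges $2V/\pi$ and $8V/3\pi$ are sharp.

## Appendix A: Classical moments

Here we show that Néel order is optimal for static moments. The statement is analogous to the theorem of Kennedy and Lieb [16]. The method is a trace formula of the kind used for the Peierls problem and for Jacobi matrices [17].

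Let $\vec\tau$ be the Pauli matrices. For $|\vec m_x|\le1$ and $0\le b_x\le1$, put

$$
\Pi_x=\tfrac12(1+\vec m_x\cdot\vec\tau)+b_x,\qquad h=\begin{pmatrix}T&V\Pi^{1/2}\\V\Pi^{1/2}&0\end{pmatrix}.
$$

**Lemma A.** *With $\mu$ as in (2) and $D$ as in (7),*

$$
\mathrm{Tr}(h-\mu)_+\le\sum_k(E_k-\mu)-cV^2D+C\Lambda V^2\sum_xb_x+C/\ell .
$$

*A majorant.* Let $I=[V^2,V^2+4]$ and $S(s)=\sqrt{(V^2+s)(V^2+4+s)}$. For $s>0$ define $\Phi_s\ge0$ on $[0,\infty)$ as follows. It vanishes on $I$. Outside $I$, $\Phi_s(u)$ is the integral of $S(-y)/[S(s)(y+s)]$ over the interval between $u$ and $I$.

Continue this integrand off $I$, using the branch that tends to $1/S(s)$ at infinity. It has a pole of residue $-1$ at $y=-s$, and purely imaginary boundary values on $I$. Cauchy's formula gives

$$
\Phi_s'(u)=\frac1{S(s)}-\frac1{u+s}-\mathrm{p.v.}\!\int_I\frac{\rho_s(y)\,dy}{u-y},\qquad\rho_s(y)=\frac{|S(-y)|}{\pi S(s)(y+s)}\ge0 .
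$$

Let $\omega_0^2=\sigma V^2$ and $\kappa=pV\sigma\sqrt{1+\sigma}/\pi$, with numbers $\sigma>0$ and $0<p\le1$ to be chosen. Define

$$
W(u)=\sqrt u-\mu+\frac1\pi\int_0^\infty\Phi_{\omega^2}(u)\,d\omega+\kappa\,\Phi_{\omega_0^2}(u).
$$

The derivative of $\sqrt u$ is $\pi^{-1}\int_0^\infty d\omega/(u+\omega^2)$. Therefore

$$
W(u)=\mathrm{const}+\beta u-\kappa\ln(u+\omega_0^2)-\int_I\rho(y)\ln|u-y|\,dy,\tag{12}
$$

with $\rho\ge0$ and $0\le\beta\le C\Lambda$.

As $V\to0$,

$$
\Phi_{sV^2}(0)\to\frac1{\sqrt{1+s}}\int_0^1\frac{\sqrt{1-y}}{y+s}\,dy,
$$

and the limit is also an upper bound. We use dominated convergence and

$$
\int_0^\infty\frac{d\omega}{\sqrt{1+\omega^2}\,(y+\omega^2)}=\frac{\arccos\sqrt y}{\sqrt{y(1-y)}}
$$

to obtain

$$
\frac{W(0)+\mu}V\to\frac2\pi+\frac p\pi\int_0^1\frac{\sigma\sqrt{1-y}}{\sigma+y}\,dy .
$$

The last integral tends to $2/3$ as $\sigma\to\infty$. This is the origin of the interval (2). We can fix $\sigma$, depending only on $\eta$, and then choose $p\in[c,1]$ so that $W(0)=0$.

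Since $S(0)/S(s)\le V/\sqrt{V^2+s}$,

$$
VW'(0)\ge\frac1\pi\int_0^\infty\Big(1-\frac1{\sqrt{1+\omega^2}}\Big)\frac{d\omega}{\omega^2}-\frac p\pi=\frac{1-p}\pi\ge0 .
$$

By (12), $W$ is convex on $[0,V^2]$, so it is nonnegative there. Hence $W(u)\ge(\sqrt u-\mu)_+$ for all $u\ge0$, with equality on $\{0\}\cup I$.

The matrix $h$ lives on a bipartite graph, so its spectrum is symmetric. Thus

$$
\mathrm{Tr}(h-\mu)_+\le\tfrac12\mathrm{Tr}\,W(h^2).
$$

Equality holds for the Néel configuration, in which $b_x=0$ and $\vec a_x$ is a constant unit vector. Its nonzero eigenvalues are $\pm E_k$. We now compare each term of (12) with its Néel value.

*Real energies.* Thread a flux $\vartheta$ evenly through the ring. The function $\mathrm{Tr}(h-\mu)_+$ is periodic in $\vartheta$. It is the maximum over $0\le\Gamma\le1$ of the functions $\mathrm{Tr}\,\Gamma(h-\mu)$, whose second derivatives are at most $C/\ell$ in modulus. So it varies by at most $C/\ell$, and we may average over $\vartheta$.

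The trace of $h^2$ exceeds its Néel value by $4V^2\sum b_x$. For $e^2\in I$,

$$
|\det(h^2-e^2)|=e^{4\ell}\,|\det(e-T-V^2\Pi/e)|^2 .
$$

The last determinant is a Laurent polynomial in $\exp(i\vartheta)$ whose leading coefficient has modulus one. By Jensen's formula, the mean of its log modulus is nonnegative. For the Néel configuration it equals $\prod_k(e^2-V^2-\varepsilon_k^2)$, and this mean is zero. So the last term of (12), after taking the trace and the flux average, is at most its Néel value.

*The imaginary energy.* Since $\kappa\ge cV$, it remains to show that $\ln\det(h^2+\omega_0^2)$ exceeds its Néel value by at least $cVD$. Put

$$
\Omega^2=\omega_0^2+V^2,\qquad B_x=\frac{\omega_0+V^2\Pi_x/\omega_0}{\Omega},\qquad g=\frac{\Omega}{\Omega+iT}.
$$

The excess equals $2\ln|\det(1-g+gB)|$. The $B_x$ and their inverses are positive and bounded, and direct calculation gives

$$
\ln\det B_x\ge c(1-|\vec m_x|^2+b_x).
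$$

Let $\Theta=(-1)^x$. The matrix $2g-1$ is unitary, and conjugation by $\Theta$ gives its adjoint. Hence $Q=\frac12[1+(2g-1)\Theta]$ is an orthogonal projection.

Set $C_x=B_x$ on even sites and $C_x=B_x^{-1}$ on odd sites, and let $\mathsf C=\oplus_x C_x$. Factoring $B_x$ out of the odd columns gives

$$
\det(1-g+gB)=\det\nolimits_{\mathrm{ran}\,Q}(Q\mathsf CQ)\prod_{x\ \rm odd}\det B_x .
$$

For small $c$, the function $\ln u+cu^2$ is concave on an interval containing the spectrum of $\mathsf C$. The trace form of Jensen's inequality therefore gives

$$
\ln\det\nolimits_{\mathrm{ran}\,Q}(Q\mathsf CQ)\ge\mathrm{Tr}\,Q\ln\mathsf C+\tfrac c2\|[Q,\mathsf C]\|_2^2 .
$$

The diagonal of $Q$ is $g_{00}$ on even sites and $1-g_{00}$ on odd sites. Consequently,

$$
\ln\det(1-g+gB)\ge g_{00}\sum_x\ln\det B_x+c\sum_{x,y}|g_{xy}|^2\|C_x-C_y\|^2 .\tag{13}
$$

On the infinite chain, $|g_{xy}|=\Omega(\Omega^2+4)^{-1/2}e^{-\gamma|x-y|}$ with $\sinh\gamma=\Omega/2$. Since $V\ell\to\infty$, on the ring we have $|g_{xy}|\ge cV$ for $|x-y|\le1/V$, at every flux.

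On both sublattices,

$$
C_x=\alpha_0+\alpha_1\vec a_x\cdot\vec\tau+O(1-|\vec a_x|^2+b_x),
$$

with the same constants $\alpha_0,\alpha_1>0$. By (8), the right side of (13) is at least $cVD$. ∎

## Appendix B: Reduction to classical moments

We prove Proposition 2. All errors below are averaged over records. The bound (6) still holds for the averaged state after sampling.

Write $f_{x\sigma}=X_{x\sigma}+Y_{x\sigma}$, where $X_{x\sigma}=f_{x\sigma}(1-n^f_{x,-\sigma})$. Split $c=c^<+c^>$, where $c^<$ contains the *deep* modes $\varepsilon_k<-V^{1/2}$.

By (6), the mean number of deep holes is at most $C\Lambda V^{3/2}\ell$. The mean number of electrons in the other modes is at most $CV^{1/2}\ell$. Cauchy–Schwarz, with the bounds on $N_0$ and $N_2$, shows that the $c^<X$ and $c^>Y$ parts of the hybridization are $O(\Lambda V^{9/4}\ell)$. We drop them.

*Double occupancy.* Put $U'=U-\mu$, $\xi_k=\mu-\varepsilon_k$ and $\theta_k=\xi_k/(U'+\xi_k)$. Divide the $c^<Y$ coupling of mode $k$ into the fractions $\theta_k$ and $1-\theta_k$.

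Combine the first fraction with the deep part of $\mathcal T$ and complete the square. Since $\sum_\sigma\langle\{Y_{k\sigma},Y^\dagger_{k\sigma}\}\rangle\le1+\langle N_2\rangle/\ell$, their sum is at least

$$
-V^2(1+\langle N_2\rangle/\ell)\sum_{\rm deep}\theta_k^2/\xi_k .
$$

The second fraction is $V\sum_x(O_x+O_x^\dagger)$, with $O_x=\sum_\sigma Y^\dagger_{x\sigma}\tilde c_{x\sigma}$. Here $\tilde c$ is $c^<$ weighted by $1-\theta_k$. The range of $O_x$ has a doubly occupied f-orbital at $x$. So this fraction plus $U'N_2$ is at least $-(V^2/U')\sum_x\langle O_x^\dagger O_x\rangle$.

Let $\varkappa=\ell^{-1}\sum_{\rm deep}(1-\theta_k)^2$. When the orbital $\tilde c_x$ holds zero, one or two electrons, $O_x^\dagger O_x$ is at most $0$, $2\varkappa$ or $\varkappa$, respectively. Thus $O_x^\dagger O_x\le\varkappa+\sum_\sigma\tilde c_{x\sigma}\tilde c^\dagger_{x\sigma}$. Summed over $x$, the last term is at most the number of deep holes.

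The two fractions together therefore give at least

$$
-\sum_{\varepsilon_k<0}\frac{V^2}{U+|\varepsilon_k|}-CV^3\ell .\tag{14}
$$

*Empty orbitals.* Fix a record. Let $p_x$ be the conditional probability that the f-orbital at $x$ is empty. Define $\Pi_x$ and $h$ as in Appendix A, using $\vec m_x$ from (7) and $b_x=2\delta+p_x/2$.

The matrix $\langle\{X_{x\sigma},X^\dagger_{x\sigma'}\}\rangle_*$ is at most $\Pi_x$. For the fields $\Psi=(c^>,\Pi^{-1/2}X)$, the matrix $\Gamma_{ij}=\langle\Psi_i\Psi_j^\dagger\rangle_*$ therefore satisfies $0\le\Gamma\le1$. Its trace over the f-modes is $\sum_xp_x\,\mathrm{tr}\,\Pi_x^{-1}\le\langle N_0\rangle_*/\delta$.

We need a sharper bound for the collective modes. In a cell of $n$ sites, let $\bar\Pi$ be the mean of $\Pi_x$, and put

$$
F=\bar\Pi^{-1/2}n^{-1/2}\sum_x(-1)^{\lfloor x/2\rfloor}X_x,\qquad \mathcal B=\sum_\sigma F_\sigma F_\sigma^\dagger .
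$$

If $n_0$ counts the empty orbitals of the cell, we claim that

$$
\mathcal B\le(1+\delta)n_0+C\delta^{-2}\chi .\tag{15}
$$

Let $\chi'\le\chi$ be defined like $\chi$, with threshold $\delta$. The anticommutator matrix of $\bar\Pi^{1/2}F$ is at most

$$
\tfrac12(1+\vec s\cdot\vec\tau+n_0/n)\le\bar\Pi+\chi'+n_0/n .
$$

The same bound holds with all spin matrices transposed. We treat the values of $n_0$ separately.

* If $n_0=0$, then $\mathcal B=0$.
* If $n_0\ge2$, then $\mathcal B\le\sum_\sigma\{F_\sigma,F^\dagger_\sigma\}\le2+(\chi'+n_0/n)/\delta$. This suffices, since $1/n\le\delta^2$.
* If $n_0=1$, the middle factors in $\mathcal B^2=\sum F_\sigma F^\dagger_\sigma F_{\sigma'}F^\dagger_{\sigma'}$ act on states with $n_0=0$. There they equal their anticommutator. Hence $\mathcal B^2\le\mathcal B+\delta^{-1}\sum_\sigma F_\sigma\chi'F^\dagger_\sigma$. Each $F_\sigma$ changes $s^i$ by $\pm1/n$, and $\|F_\sigma\|^2\le C/\delta$. So the last term is at most $C\delta^{-2}\chi$. Now use $\mathcal B\le1+\mathcal B^2-\mathcal B$.

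This proves (15).

Let $P$ project the f-modes onto the span of the vectors $(-1)^{\lfloor x/2\rfloor}\Pi_x^{1/2}\upsilon$, with $\upsilon\in\mathbb C^2$ constant on each cell. Let $P^\perp$ be its complement among the f-modes. Then $\mathrm{Tr}\,P\Gamma=\sum_{\rm cells}\langle\mathcal B\rangle_*$. By (15) and (6),

$$
\mu\langle N_0\rangle\ge\mu\,\mathbb E\,\mathrm{Tr}(P+\delta^2P^\perp)\Gamma-C\delta\Lambda V^2\ell .
$$

Put $h'=h+(1-\delta^2)\mu P^\perp$. Up to this error, the terms of $K$ not yet used sum to at least

$$
-2\mu\ell-\mathbb E\,\mathrm{Tr}(h'-\mu)\Gamma\ge-2\mu\ell-\mathbb E\,\mathrm{Tr}(h'-\mu)_+ .\tag{16}
$$

*Replacing $h'$ by $h$.* By the variational principle,

$$
\mathrm{Tr}(h'-\mu)_+\le\mathrm{Tr}(h-\mu)_++\mu\,\mathrm{Tr}\,P^\perp\mathbf 1(h'>\mu).
$$

Let $(\psi_c,\psi_f)$ be a normalized eigenvector of $h'$ with eigenvalue $e>\mu$. The eigenvalue equation gives

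$$
\|T\psi_c\|\le Ce,\qquad(e-\mu+\delta^2\mu)P^\perp\psi_f=VP^\perp\Pi^{1/2}\psi_c .
$$

Within a cell, successive differences of $(-1)^{\lfloor x/2\rfloor}\psi_c(x)$ are components of $T\psi_c$, up to sign. The Poincaré inequality on each cell thus yields

$$
\|P^\perp\psi_f\|\le\frac{CV\min(1,Re)}{e-\mu+\delta^2\mu}.
$$

Eliminating the f-modes at any energy $e\ge\mu$ adds to $T$ a matrix between $0$ and $CV/\delta^2$. So $h'$ has at most $C\ell(e+V/\delta^2)$ eigenvalues in $(\mu,e]$. Summing first over $e\le V/\delta^2$, and then over dyadic ranges of $e$, gives

$$
\mathrm{Tr}\,P^\perp\mathbf 1(h'>\mu)\le CV\ell\,[(VR)^2\delta^{-6}+VR]\le CV^{3/2}\ell .
$$

Finally combine (14), (16), Lemma A and (4). Since $\mathbb E\sum b_x\le C\delta\ell$,

$$
\mathbb E\langle K\rangle_*\ge E_{\rm N}(\ell)+cV^2\,\mathbb ED-C\delta\Lambda V^2\ell-C/\ell .
$$

For a low state the left side is at most $E_{\rm N}(\ell)+CV^{2.05}\ell$. Also $\delta\Lambda\le V^{0.05}$ and $\ell^{-2}\le V^{2.08}$. Hence $\mathbb ED\le CV^{0.05}\ell$. ∎
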